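\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FFF}{\mathbb{F}_2^+}
\newcommand{\om}{\omega}
\newcommand{\CO}{\mathcal O}
\newcommand{\GA}{\mathfrak A}
\newcommand{\GB}{\mathfrak B}
\newcommand{\GC}{\mathfrak C}
\newcommand{\GD}{\mathfrak D}
\newcommand{\GE}{\mathfrak E}
\newcommand{\GJ}{\mathfrak J}

\begin{document}

\title[The Jacaranda tree: short proofs]{Minimality and preimages for the Jacaranda tree: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacaranda tree is a colored binary tree fixed by a substitution on trees.
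Baraviera and Leplaideur proved that its orbit closure $X$ is minimal and not
periodic, and that each point of $X$ has at most $3^n$ preimages of order $n$
in $X$.

We give short and self-contained proofs of these theorems. They rest on the
observation that one digit tells whether a tree of $X$ is an image under the
substitution.

We also show that the number of preimages grows at most linearly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
This note gives a simpler proof of the two main theorems of \cite{BL1}. In that
paper, Baraviera and Leplaideur introduce substitutions on colored binary
trees, which they call \emph{substreetutions}. They study one of them, $H$,
together with its fixed point $\GJ$, the \emph{Jacaranda tree}. Their first
theorem (Theorem~\ref{thA} below) says that the orbit closure $X$ of $\GJ$ is
minimal and not periodic. The second (Theorem~\ref{thB}) bounds the number of
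preimages in $X$, a question that comes from the study of transfer operators.

\medskip
The proofs in \cite{BL1} start from a description of all the lines of $\GJ$ and
from the proportion of $1$'s in each line. Together with the Perron--Frobenius
theorem, these proportions exclude periodicity. They also serve to assign a
dyadic type to each tree of $X$, by means of approximating sequences in the
orbit of $\GJ$. The preimages are then listed type by type. The sequel
\cite{BL2}, which establishes strong aperiodicity, takes minimality and the
types from \cite{BL1}. We know of no other proof of the two theorems.

\medskip
Here we work directly in $X$. By compactness, a tree of $X$ is either in $H(X)$
or a child of a tree in $H(X)$, and its digit at the site $aa$ tells which case
occurs. The set $X$ is then infinite because $H\colon X\to X$ is one-to-one and
not onto. For the preimages, a tree with root $0$ has at most four candidates,
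two of which exclude each other, and the case of root $1$ reduces to the case
of root $0$. We need no description of the lines, no proportions, no
Perron--Frobenius theorem and no classification of the preimages. That
classification is additional information in \cite{BL1}, and we do not reprove
it.

\medskip
Several ingredients come from \cite{BL1}: the source map and the contraction
argument (\S2 there), the induction on scales for minimality (\S4.1), the
distinction between even and odd trees (\S5.2), the rigidity of brothers
(\S5.3), and the reduction of Theorem~\ref{thB} to $n=1$ (\S6.5). All that we
use is proved below. The partition in Lemma~\ref{lem-parity} is the analogue
for trees of the classical partition attached to a recognizable substitution of
constant length, see \cite{Que}.

\subsection{Settings and results}

\subsubsection{Colored trees}
Let $\FFF$ be the set of finite words in the letters $a$ and $b$. Its elements
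are called \emph{sites}, $e$ is the empty word, and $|\om|$ is the length of
$\om$. A \emph{tree} is a map $\GA\colon\FFF\to\{0,1\}$, $\om\mapsto\GA_\om$,
and its \emph{root} is the digit $\GA_e$. For $\GA\ne\GB$ we put
$d(\GA,\GB)=2^{-n}$, where $n$ is the least length of a site at which they
differ. With this metric the space of trees is compact.

\subsubsection{Dynamics}
The subtree of $\GA$ at the site $\om$ is the tree $T_\om\GA$ given by
$(T_\om\GA)_x=\GA_{\om x}$. The maps $T_\om$ are continuous. We write
$[r;\GA,\GB]$ for the tree $\GC$ with root $r$, \emph{left child}
$T_a\GC=\GA$ and \emph{right child} $T_b\GC=\GB$.

The \emph{orbit} of a tree is the set of its subtrees. A nonempty closed set,
invariant under $T_a$ and $T_b$, is \emph{minimal} if the orbit of each of its
points is dense in it. Periodic and pre-periodic trees, in the sense of
\cite{BL1}, have a finite orbit by definition.

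\subsubsection{The substreetution}
The map $H$ replaces each digit $r$ by a root $r$ followed by the digits $1$
and $0$, and has grammar BBAB. This means that it is defined by the recursion
\begin{equation}\label{eq-H}
H[r;\GA,\GB]=\bigl[\,r;\ [1;H\GB,H\GB],\ [0;H\GA,H\GB]\,\bigr].
\end{equation}

\subsubsection{Results}

\begin{maintheorem}[\cite{BL1}]\label{thA}
The map $H$ has exactly one fixed point $\GJ$ with root $0$ and exactly one
fixed point $\GJ'$ with root $1$, and they differ only at the root. The orbit
closure $X$ of $\GJ$ is minimal. It is not periodic: every tree in $X$ has an
infinite orbit.
\end{maintheorem}

As in \cite{BL1}, we obtain more than density of the orbits. Each neighborhood
of $\GJ$ is visited with bounded gaps along \emph{every} path
(Proposition~\ref{prop-return}).

\begin{maintheorem}[\cite{BL1}]\label{thB}
For $\GA\in X$ and $n\ge0$, let $p(n,\GA)$ be the number of trees $\GB\in X$
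such that $T_\om\GB=\GA$ for some $\om$ of length $n$. Then
$$p(n,\GA)\le 3^n.$$
\end{maintheorem}

\subsection{Plan of the paper}
Section~\ref{sec-general} constructs the fixed points and splits $X$ into even
and odd trees. Section~\ref{sec-A} completes the proof of Theorem~\ref{thA},
and Section~\ref{sec-B} proves Theorem~\ref{thB}. Section~\ref{sec-more}, which
is not needed for these proofs, gives the linear bound.

\section{General facts on $H$ and $X$}\label{sec-general}

\subsection{Source and fixed points}
The \emph{source} $s(\om)$ of a word of even length is obtained by cutting
$\om$ into blocks of two letters and applying
$$s(ba)=a,\qquad s(aa)=s(ab)=s(bb)=b.$$
By \eqref{eq-H}, the first identity below holds for $|\om|=2$, hence whenever
$|\om|$ is even, and the other three follow from it:
\begin{equation}\label{eq-source}
T_\om H=HT_{s(\om)},\qquad (H\GA)_\om=\GA_{s(\om)},\qquad
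(H\GA)_{\om a}=1,\qquad (H\GA)_{\om b}=0 .
\end{equation}
The map $s$ halves lengths and is onto $\FFF$. Therefore
\begin{equation}\label{eq-square}
d(H\GA,H\GB)=d(\GA,\GB)^2 .
\end{equation}
In particular, $H$ is continuous and one-to-one.

\begin{proposition}\label{prop-fixed}
The map $H$ has a unique fixed point $\GJ$ with root $0$ and a unique fixed
point $\GJ'$ with root $1$. They have the same children. For every tree $\GA$
and every $n\ge 0$, the tree $H^n\GA$ is within $2^{-2^n}$ of the fixed point
with root $\GA_e$.
\end{proposition}

\begin{proof}
The trees with a given root form a compact $H$-invariant set of diameter $1/2$.
By \eqref{eq-square}, $H$ is a contraction on this set, so it has a unique
fixed point there. Iterating \eqref{eq-square} gives the estimate. If
$\GJ=[0;\GA,\GB]$, then by \eqref{eq-H} the tree $H[1;\GA,\GB]$ has the same
children as $H\GJ=\GJ$. Thus $[1;\GA,\GB]$ is fixed, and it equals $\GJ'$.
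\end{proof}

\subsection{Even and odd trees}

\begin{definition}
A tree is \emph{even} if it belongs to $H(X)$, and \emph{odd} if it is a child
of an even tree.
\end{definition}

By \eqref{eq-H}, the odd trees are exactly the trees
\begin{equation}\label{eq-odd}
[1;H\GB,H\GB]\quad\text{and}\quad[0;H\GA,H\GB],
\qquad\text{where }[r;\GA,\GB]\in X .
\end{equation}

\begin{lemma}\label{lem-parity}\leavevmode
\begin{enumerate}
\item[(i)] The right child of any tree in $X$ has root $0$.
\item[(ii)] The even trees and the odd trees form a partition of $X$, and
passing to a child changes the parity.
\item[(iii)] An even tree has different children. An odd tree with root $1$ has
equal children.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition is closed, so it suffices to show that $\GJ_{\om b}=0$ for
every $\om$. We use $\GJ=H\GJ$ and induction on $|\om|$. If $|\om|$ is even,
this is in \eqref{eq-source}. Otherwise $\om=\alpha c$, with $c$ a letter and
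$|\alpha|$ even, and $\GJ_{\alpha cb}=\GJ_{s(\alpha)b}=0$ by induction.

(ii) Let $\CO$ be the orbit of $\GJ$. By \eqref{eq-source}, $H(\CO)$ is the set
of subtrees of $\GJ$ at sites of even length. Hence
$\CO=H(\CO)\cup T_aH(\CO)\cup T_bH(\CO)$. Taking closures gives, by continuity
and compactness,
$$X=H(X)\cup T_aH(X)\cup T_bH(X).$$
So $X$ consists of the even trees and the odd trees. Children of even trees are
odd by definition, and children of odd trees are even by \eqref{eq-odd}.

Now look at the site $aa$. An even tree $H\GC$, with $\GC\in X$, has there the
digit $\GC_b$, which is $0$ by (i). An odd tree has there the digit $1$,
because its left child is an image under $H$. So no tree is both even and odd.

(iii) This can be read on \eqref{eq-H} and \eqref{eq-odd}.
\end{proof}

\section{Proof that $X$ is minimal and not periodic}\label{sec-A}

\subsection{Minimality}

\begin{proposition}\label{prop-return}
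Let $n\ge0$ and $\GA\in X$. Every word $\om$ of length at least $3\cdot2^n-1$
has a prefix $\alpha$ such that $d(T_\alpha\GA,\GJ)\le 2^{-2^n}$.
\end{proposition}

\begin{proof}
We follow the path $\om$ in $\GA$ and argue by induction on $n$. For $n=0$ we
must meet a subtree with root $0$ within two steps. After at most one step we
are at an odd tree. If its root is $1$, then both its children have root $0$,
by Lemma~\ref{lem-parity}\,(i) and (iii).

Assume the result for $n$, and let $|\om|\ge3\cdot2^{n+1}-1$. After at most one
step we are at an even tree $H\GC$, with $\GC\in X$. Let $\eta$ be the word
formed by the next $2(3\cdot2^n-1)$ letters of $\om$. The induction hypothesis,
applied to $\GC$ and $s(\eta)$, gives a prefix $\beta$ of $\eta$, of even
length, such that $d(T_{s(\beta)}\GC,\GJ)\le2^{-2^n}$. By \eqref{eq-source} and
\eqref{eq-square},
\[
d(T_\beta H\GC,\GJ)=d(HT_{s(\beta)}\GC,H\GJ)\le 2^{-2^{n+1}}.\qedhere
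\]
\end{proof}

Thus the orbit closure of any $\GA\in X$ contains $\GJ$, and so it equals $X$.
This proves that $X$ is minimal.

\subsection{Non-periodicity}
The map $H\colon X\to X$ is one-to-one, and its image misses the odd tree
$T_a\GJ$. Hence $X$ is infinite. Every orbit in $X$ is dense, so it is infinite
too. With Proposition~\ref{prop-fixed}, this proves Theorem~\ref{thA}.\qed

\section{Rigidity, preimages and proof of Theorem \ref{thB}}\label{sec-B}

If $[r;\GA,\GB]\in X$, we call this tree a \emph{father} of $\GA$ and of $\GB$,
and we call the ordered pair $(\GA,\GB)$ a \emph{pair of brothers}. Thus
$p(1,\GA)$ is the number of fathers of $\GA$. By Lemma~\ref{lem-parity}\,(ii),
all of them have the parity opposite to that of $\GA$.

\subsection{Rigidity}

\begin{lemma}\label{lem-rigid}
Let $(\GA,\GB)$ be a pair of brothers with $\GA\ne\GB$. Then either
$(\GA,\GB)=(\GJ',\GJ)$, or there are $u\ge0$ and odd trees $[1;\GD,\GD]$ and
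$[0;\GC,\GD]$ such that
\begin{equation}\label{eq-brothers}
\GA=H^u[1;\GD,\GD],\qquad \GB=H^u[0;\GC,\GD].
\end{equation}
Either one of the trees $\GA$, $\GB$ determines which case occurs and, in the
second case, determines $u$ and $\GD$.
\end{lemma}

\begin{proof}
If the brothers are odd, their father is even, and \eqref{eq-H} gives
\eqref{eq-brothers} with $u=0$. If they are even, their father is odd and has
different children. By \eqref{eq-odd}, we then have
$(\GA,\GB)=(H\GA_1,H\GB_1)$ for a pair $(\GA_1,\GB_1)$ of different brothers,
and we repeat the argument with this pair. If we reach odd brothers after $u$
steps, we get \eqref{eq-brothers}. If we never do, then $\GA$ and $\GB$ lie in
$H^n(X)$ for all $n$, so they are fixed points by Proposition~\ref{prop-fixed}.
As they are different and $\GB_e=0$, we get $(\GA,\GB)=(\GJ',\GJ)$.

For the last claim, let $\GE$ be odd. Since $H$ is one-to-one and
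$\GE\notin H(X)$, the integer $u$ is the largest $n$ such that
$H^u\GE\in H^n(X)$. So $H^u\GE$ is not a fixed point, and it determines $u$ and
$\GE$.
\end{proof}

\subsection{Preimages of trees with root $0$}

\begin{proposition}\label{prop-root0}
A tree $\GB\in X$ with root $0$ has at most three fathers.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-rigid}, in a pair of different brothers the left one has root
$1$ and is determined by the right one. Hence there is a tree $\GA\ne\GB$ such
that all the fathers of $\GB$ are among
$$[0;\GB,\GB],\qquad[0;\GA,\GB],\qquad[1;\GB,\GB],\qquad[1;\GA,\GB].$$
By Lemma~\ref{lem-parity}\,(iii), the third tree is not even and the fourth is
not odd. So they cannot both be fathers of $\GB$.
\end{proof}

\subsection{Preimages of trees with root $1$}

\begin{proposition}\label{prop-root1}
A tree $\GA\in X$ with root $1$ has at most three fathers.
\end{proposition}

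\begin{proof}
By Lemma~\ref{lem-parity}\,(i), a father of $\GA$ has the form $[r;\GA,\GB]$
with $\GB_e=0$. In particular $\GB\ne\GA$.

$\bullet$ If $\GA$ is odd, this father is even. It equals $H[r;\GC,\GD]$ for
some $[r;\GC,\GD]\in X$. Then $\GA=[1;H\GD,H\GD]$, so $\GD$ depends only on
$\GA$.

$\bullet$ If $\GA$ is even, this father is odd, so $r=0$ by
Lemma~\ref{lem-parity}\,(iii). We apply Lemma~\ref{lem-rigid}. If $\GA=\GJ'$,
the only possible father is $[0;\GJ',\GJ]$ and we are done. Otherwise the
father equals $\bigl[0;\GA,H^u[0;\GC,\GD]\bigr]$ for some $[0;\GC,\GD]\in X$,
where $u$ and $\GD$ depend only on $\GA$.

In both cases, each father of $\GA$ is obtained by a fixed formula from a
father of one fixed tree $\GD$. Being a right child, $\GD$ has root $0$, and
Proposition~\ref{prop-root0} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
We have $p(0,\GA)=1$. Since $X$ is invariant, each tree counted by $p(n+1,\GA)$
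is a father of a tree counted by $p(n,\GA)$. Propositions~\ref{prop-root0} and
\ref{prop-root1} give $p(n+1,\GA)\le3\,p(n,\GA)$, and so
$p(n,\GA)\le3^n$.\qed

\section{One more result}\label{sec-more}

It is conjectured in \cite[\S1.2]{BL1} that $\frac1n\log p(n,\GA)$ converges,
and that the limit takes its largest value for most $\GA\in X$. The next bound
shows that the limit is $0$ for every $\GA\in X$.

\begin{proposition}
For all $\GA\in X$ and $n\ge1$, we have $1\le p(n,\GA)\le18\,n$.
\end{proposition}

\begin{proof}
The set $T_a(X)\cup T_b(X)$ is nonempty, closed and invariant, so it equals $X$
by minimality. This gives the lower bound.

Exactly one of $\GA$ and $T_b\GA$ is even. Write it as $H\GD$, with
$\GD\in X$. The trees $\GB$ counted by $p(n,\GA)$ all have the same parity.
According to this parity, each of them is a tree $H\GC$, or each is a child of
a tree $H\GC$, with $\GC\in X$. In both cases $T_\om H\GC=H\GD$ for some word
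$\om$ whose length is at most $n+2$ and does not depend on $\GB$. This length
is even, say $2m$, because $H\GC$ and $H\GD$ are both even. By
\eqref{eq-source} and injectivity, $T_{s(\om)}\GC=\GD$. Each $\GC$ accounts for
at most two trees $\GB$, so
$$p(n,\GA)\le 2\,p(m,\GD),\qquad m\le n/2+1.$$
By induction on $k$, it follows that $p(n,\GA)\le9\cdot2^k$ for all $\GA\in X$
and all $n\le2^k+1$, the case $k=0$ being given by Theorem~\ref{thB}. It
remains to choose $k$ with $n\le2^k<2n$.
\end{proof}

\end{document}
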